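\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\tX}{\widetilde X}
\newcommand{\tR}{\widetilde R}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\E}{\mathbb E}

\title{Covariant OPE and three-point functions on general curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scalar primaries of a Euclidean conformal field theory on a curved space of dimension $D\ge3$, without assuming conformal flatness. We first construct and classify the local Weyl covariant descendants operators, to all orders in distance and curvature. We then turn to the trilocal correction to three-point functions, whose first terms in one OPE channel were found by Das, Konechny and Umasankar. We complete it for triangles of any shape and to all orders in derivatives. The completion is a weighted flux of ambient curvature through the triangle, and it is the linearisation of a three-point function with a local OPE in all three channels. At linear order in curvature the light-cone limit of the descendants' contribution is universal. Off the light cone, free parameters enter at fourth order in the distance. In $D=4$ they all multiply the Bach tensor, and we find the term linear in the Weyl tensor to all orders in the distance.
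\end{abstract}

\tableofcontents

\section{Introduction}

The short-distance structure of a conformal field theory (CFT) on flat space is rigid. A single number $C_{123}$ fixes the three-point function of scalar primaries, and with it the contribution of a whole conformal family to the operator product expansion (OPE). This rigidity comes from the conformal group, which a generic curved space lacks. There one has only locality \cite{HW}, diffeomorphism covariance and Weyl covariance,
\be
\langle\cO_1(x_1)\cdots\cO_n(x_n)\rangle_{e^{2\sigma}g}
=\prod_i e^{-\Delta_i\sigma(x_i)}\,\langle\cO_1(x_1)\cdots\cO_n(x_n)\rangle_{g}\,,
\ee
and one would like to know how much they determine.

Following \cite{Kon,DKU}, we describe two nearby points by their geodesic distance $d$ and by the unit vector $t^\mu$ at $x_1$ that points towards $x_2$. The family of a scalar primary $\cO_3$ enters the OPE as
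\be\label{OPE}
\cO_2(x_2)\cO_1(x_1)\supset C_{123}\,\cC_g[\cO_3]\,,\qquad
\cC_g=d^{-2\alpha_3}\big(1+d\,\cD_1+d^2\cD_2+\dots\big)\,,
\ee
where the $\cD_n$ are differential operators at $x_1$. Here and below $2\alpha_k=\Delta_i+\Delta_j-\Delta_k$, with $(i,j,k)$ a permutation of $(1,2,3)$. On conformally flat spaces the first curvature terms of $\cC_g$ were found in \cite{Kon}, and all of them in \cite{DKU}. On general spaces the operator was determined through $\cD_3$ in \cite{DKU}. Curvature corrections on general spaces have since been computed from stress tensor insertions in \cite{CPS}, neglecting terms of order $R^2$ and $\partial^2R$.

For correlators, Parisini, Skenderis and Withers \cite{PSW1,PSW2} proposed to replace each squared distance $X_{ij}$ by the squared geodesic distance $\tX_{ij}$ in the ambient space of Fefferman and Graham \cite{FG}. Das, Konechny and Umasankar \cite{DKU} showed that a local OPE requires a further term, linear in curvature:
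\be\label{ansatz}
\langle\cO_1\cO_2\cO_3\rangle_g=\frac{C_{123}}{\tX_{12}^{\alpha_3}\tX_{13}^{\alpha_2}\tX_{23}^{\alpha_1}}\big[1+J^{(1)}+\dots\big]\,,\qquad
J^{(1)}=-\frac{\alpha_1\alpha_2}{3(\Delta_3+1)}\,d^2W_{tntn}+\dots
\ee
Here $x_3$ lies at distance $r$ from $x_1$ in the direction $n^\mu$. They obtained $J^{(1)}$ for $d\ll r$, through order $d^3$ and three derivatives of the metric. They left open its completion to three separated points, its behaviour in the other two channels, its geometrical meaning, and whether it is kinematic.

In this paper we go beyond these results in three directions. Firstly, in section \ref{sec:OPE} we construct $\cC_g$ on an arbitrary space, to all orders in $d$ and in curvature, and we find all such operators. This settles which part of the descendants' contribution is kinematic. The answer differs between odd and even $D$, and it is most restrictive for $D=4$.

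Secondly, in section \ref{sec:ambient} we show that the contact Witten diagram on a Fefferman--Graham filling has a local covariant OPE in all three channels, to all orders in curvature. We evaluate its linearisation in section \ref{sec:J}, with the result
\be\label{main}
J^{(1)}=-\int d^2\mu\;\Omega(\mu)\,\cR(\mu)\,,\qquad
\Omega(\mu)=2\int_0^\infty d\kappa\,\prod_{k=1}^3\frac{\Gamma(\alpha_k,\kappa X_{ij}/\mu_k)}{\Gamma(\alpha_k)}\,.
\ee
The first integral runs over the ambient triangle spanned by the insertions, with barycentric coordinates $\mu_k$. The function $\cR$ is the ambient curvature along this triangle, and $\Gamma(\alpha,x)$ is the upper incomplete gamma function. Formula \eqref{main} is exact in the shape of the triangle and in the number of derivatives. Its expansion returns every term found in \cite{DKU}.

Thirdly, we show that the completion is not unique, and that the other two channels do not remove the freedom left by locality. Section \ref{discussion} discusses the scope of the results. The longer derivations are in the appendices.

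We use the conventions of \cite{DKU}. The Schouten, Weyl and Cotton tensors are $P_{\mu\nu}$, $W_{\mu\nu\kappa\lambda}$ and $C_{\mu\nu\lambda}=\nabla_\nu P_{\lambda\mu}-\nabla_\lambda P_{\nu\mu}$, and $P=P^\mu{}_\mu$. A vector in place of an index denotes contraction. We put $\xi=dt$, $\eta=rn$, $c=t\cdot n$, $\Sigma=\Delta_1+\Delta_2+\Delta_3$, and abbreviate $X_k\equiv X_{ij}$. Only parity-even structures are considered.

\section{OPE on general spaces}\label{sec:OPE}

\subsection{General descendants operator}\label{sec:class}

All expansions in this section are formal power series at $x_1$. We assign to each term a weight equal to its number of derivatives, with the curvature counting as two. We call $\cC_g$ \emph{local} if each $\cD_n$ is a linear combination of weight $n$ contractions of $t^\mu$, the curvature and covariant derivatives. We call it \emph{covariant} if for every function $\cO$
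\be\label{cov}
\cC_{e^{2\sigma}g}\big[e^{-\Delta_3\sigma}\cO\big]=e^{-\Delta_1\sigma(x_1)-\Delta_2\sigma(x_2)}\,\cC_g[\cO]\,.
\ee
These are the conditions to impose when no other primary in the OPE has a dimension that differs from $\Delta_3$ by an integer. We exclude null descendants by assuming
\be\label{generic}
\Delta_3\notin\{0,-1,-2,\dots\}\cup\{\tfrac D2-1,\tfrac D2-2,\dots\}\,.
\ee

We say that a metric is \emph{normal} at $x_1$ if
\be\label{normal}
\nabla_{(\mu_1}\cdots\nabla_{\mu_k}P_{\nu\lambda)}(x_1)=0\qquad\text{for all }k\ge0\,.
\ee
This is a version of the conformal normal gauge \cite{LP,FG}. A Weyl transformation with $\sigma(x_1)=0$ shifts the left-hand side by $-\partial^{k+2}\sigma$, plus a polynomial in the curvature and lower derivatives of $\sigma$. We can therefore solve \eqref{normal} recursively. For each covector $b$ there is a unique series $\sigma_b$ such that
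\be
\sigma_b(x_1)=0\,,\qquad\partial_\mu\sigma_b(x_1)=b_\mu\,,\qquad g_b\equiv e^{2\sigma_b}g\ \text{ is normal at }x_1\,.
\ee
In Riemann normal coordinates $x^\mu$ for $g$, the $n$-th Taylor coefficient of $\sigma_b$ is a polynomial of weight $n$ in the curvature and in $b$, where $b$ has weight one.

We can now state the classification, which holds for every $D\ge3$.

\begin{quote}\itshape
Let $I=1+\sum_{n\ge1}d^nI_n$, where $I_n$ is any scalar of weight $n$ built from $t^\mu$, the curvature and its derivatives. There is exactly one local covariant operator with $\cC_g[1]=d^{-2\alpha_3}I$ on all metrics normal at $x_1$. Every local covariant operator is of this form.
\end{quote}

The last sentence is immediate, since we may take $I=d^{2\alpha_3}\cC_g[1]$. For the rest, put $\cO=e^{\Delta_3\sigma}$ in \eqref{cov}. A covariant operator must then obey
\be\label{define}
\cC_g\big[e^{\Delta_3\sigma}\big]=e^{\Delta_1\sigma(x_1)+\Delta_2\sigma(x_2)}\big(d^{-2\alpha_3}I\big)_{e^{2\sigma}g}
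\qquad\text{whenever }e^{2\sigma}g\text{ is normal.}
\ee
Both sides scale in the same way under constant shifts of $\sigma$, so it is enough to consider $\sigma=\sigma_b$. We expand in monomials of $b$:
\be
e^{\Delta_3\sigma_b(x)}=\sum_{\mathbf m}b^{\mathbf m}\phi_{\mathbf m}(x)\,,\qquad
e^{\Delta_2\sigma_b(x_2)}\big(d^{-2\alpha_3}I\big)_{g_b}=\sum_{\mathbf m}b^{\mathbf m}\psi_{\mathbf m}\,.
\ee
Counting weights shows that $\psi_{\mathbf m}$ starts at order $d^{|\mathbf m|-2\alpha_3}$. It also shows that $\phi_{\mathbf m}$ is a curvature-independent polynomial of degree $|\mathbf m|$, plus terms of higher degree.

The leading polynomials can be computed on flat space, where $e^{-\sigma_b}=1-b\cdot x+\frac14b^2x^2=\frac14x^2|b-2x/x^2|^2$. Let $Y_\ell$ be a harmonic polynomial of degree $\ell$. We use
\[
\partial^2|y|^{-2a}=4a(a+1-\tfrac D2)|y|^{-2a-2}\,,\qquad
Y_\ell(\partial)|y|^{-2a}=(-2)^\ell(a)_\ell\,Y_\ell(y)|y|^{-2a-2\ell}
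\]
to obtain
\be
Y_\ell(\partial_b)(\partial_b^2)^k\,e^{\Delta_3\sigma_b}\Big|_{b=0}=(\Delta_3)_{k+\ell}\,(\Delta_3+1-\tfrac D2)_k\;x^{2k}\,Y_\ell(x)\,.
\ee
By \eqref{generic} none of these coefficients vanishes, so the leading polynomials form a basis. Solving a triangular system, we can then write any Taylor series uniquely as $\cO=\sum_{\mathbf m}\phi_{\mathbf m}\,o_{\mathbf m}[\cO]$. Each $o_{\mathbf m}$ is a differential operator of weight $|\mathbf m|$, polynomial in the curvature. Equation \eqref{define} is thus equivalent to
\be\label{Cexplicit}
\cC_g=\sum_{\mathbf m}\psi_{\mathbf m}\,o_{\mathbf m}\,,
\ee
which proves uniqueness.

Conversely, let \eqref{Cexplicit} define $\cC_g$. Finitely many terms contribute at each order in $d$. The construction is $O(D)$ invariant, so each order is a sum of contractions and $\cC_g$ is local. The set of normal metrics depends only on the conformal class. Hence, by \eqref{define}, the two sides of \eqref{cov} agree on every function $e^{\Delta_3\sigma_b}$. They therefore agree on every $\phi_{\mathbf m}$, and so on every $\cO$. This proves existence.

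The normal representatives of a conformally flat class are flat. In that case $I=1$, and \eqref{Cexplicit} is the operator $\tX_{12}^{-\alpha_3}C_{\rm cf}$ of \cite{DKU}. A similar role of generic weights is familiar from the theory of invariant differential pairings \cite{Kroeske}.

\subsection{Linear order in curvature and the role of the Bach tensor}\label{sec:Bach}

To count the free parameters we need the scalars that survive \eqref{normal}. At linear order derivatives commute, and at most two indices of the Riemann tensor can be contracted with $t$. The Bianchi identities then leave only $\nabla_t^m\Box^nP_{tt}$ and $\nabla_t^m\Box^nP$. Condition \eqref{normal} says that $\nabla_\xi^kP_{\xi\xi}=0$ for all $\xi$. We take its traces using
\be
\partial_\xi^2\big(\nabla_\xi^kP_{\xi\xi}\big)=k(k-1)\nabla_\xi^{k-2}\Box P_{\xi\xi}+(4k+2)\nabla_\xi^kP\,.
\ee
The $j$-fold trace sets to zero a positive combination of $\nabla_t^{k-2j}\Box^jP_{tt}$ and $\nabla_t^{k-2j+2}\Box^{j-1}P$. If only one of the two exists, it vanishes. Otherwise both are multiples of their difference, which is a derivative of the linearised Bach tensor $B_{\mu\nu}=\Box P_{\mu\nu}-\nabla_\mu\nabla_\nu P$. The general choice of $I$ is therefore
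\be\label{Ilin}
I=1+\sum_{m,n\ge0}c_{mn}\,d^{4+m+2n}\,\nabla_t^m\Box^nB_{tt}+O({\rm curv}^2)\,.
\ee
In particular $\cC_g$ is unique through order $d^3$, as found in \cite{DKU}.

The operator contributes to the correction in \eqref{ansatz} the series
\be\label{Jseries}
J_{\cO_3}=\tX_{12}^{\alpha_3}\tX_{13}^{\alpha_2}\tX_{23}^{\alpha_1}\;\cC_g\big[\tX_{13}^{-\Delta_3}\big]-1\,,
\ee
which we call the $\cO_3$ series. On flat space $X_{13}^{-\Delta_3}$, as a function of its first point, is a multiple of $e^{\Delta_3\sigma_b}$ with $b=2n/r$. By \eqref{define}, a change $\delta I$ therefore changes $J_{\cO_3}$ at linear order by $\delta I$ evaluated in this metric $g_b$. Three consequences follow.

First, each term of \eqref{Ilin} is $d^2$ times a polynomial in $\xi$, and $d^2$ becomes $X_{12}X_{13}/X_{23}$ in the metric $g_b$. Every ambiguity is thus a multiple of $X_{12}$. \emph{The restriction of $J_{\cO_3}$ to the light cone $X_{12}=0$ is universal}, to all orders in $\xi$ and in derivatives of the curvature.

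Second, the Bach tensor transforms as $e^{2\sigma}\hat B_{\xi\xi}=B_{\xi\xi}+(D-4)(2C_{\xi\Upsilon\xi}+W_{\xi\Upsilon\xi\Upsilon})$, where $\Upsilon=\nabla\sigma$ \cite{FG}. The first free parameter therefore gives
\be\label{c00}
\delta J_{\cO_3}=c_{00}\,d^4\Big[B_{tt}+\frac{4(D-4)}{r^2}\big(W_{tntn}+rC_{tnt}\big)\Big]+O(d^5)\,.
\ee
For $D\ne4$ the Weyl and Cotton terms cease to be universal at the first order beyond \cite{DKU}.

Third, in $D=4$ the Bach tensor is covariant, and all the ambiguities contain at least four derivatives of the metric. \emph{In $D=4$ the terms linear in $W$, $\nabla W$ and $C$ are universal to all orders in $d/r$.}

We can be more precise for the terms with two derivatives, which exist for $D\ge4$. We write them as
\be\label{fdef}
J_{\cO_3}=W_{\xi\eta\xi\eta}\,f\,,\qquad f=\sum_{n\ge0}\frac{X_{12}^n}{X_{13}^{n+1}}f_n(v)\,,\qquad v=\frac{X_{23}}{X_{13}}\,,
\ee
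with each $f_n$ a power series in $1-v$. The function $f_0$ is universal. In appendix \ref{app:two} we show that for odd $D$ all other $f_n$ are arbitrary. For even $D$ the functions $f_1,\dots,f_{D/2-2}$ are arbitrary and determine the rest. For $D=4$ nothing is free, and we find
\be\label{D4}
f=\frac{X_{13}X_{23}}{3}\int_0^1\frac{d\theta}{q^3}\left[2k(\theta)-\frac{\alpha_3}{X_{12}}\,\frac{\zeta^2(3q+2\zeta)}{(q+\zeta)^2}\right].
\ee
Here $\zeta=\theta(1-\theta)X_{12}$, $q=(1-\theta)X_{23}+\theta X_{13}-\zeta$, and
\be
k(\theta)=\frac{\Delta_3}{B(\alpha_1,\alpha_2)}\int_\theta^1d\lambda\,\lambda^{\alpha_1-1}(1-\lambda)^{\alpha_2-1}(\lambda-\theta)-\alpha_1(1-\theta)\,.
\ee
The Taylor coefficients of \eqref{D4} are rational in the dimensions, which extends the result beyond $\alpha_1,\alpha_2>0$. The first coefficient off the light cone is
\be
f_1(1)=-\frac{\alpha_1\alpha_2}{6(\Delta_3+1)}\left[1+\frac{(\alpha_1+1)(\alpha_2+1)}{(\Delta_3+2)(\Delta_3+3)}\right]-\frac{\alpha_3}{30}\,.
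\ee
The last term does not vanish as $\Delta_3\to0$, but the identity operator is excluded by \eqref{generic}.

\section{The ambient space approach to three-point functions}\label{sec:ambient}

\subsection{Review}

The interior of the ambient light cone has the metric
\be\label{cone}
\widetilde g=-dS^2+S^2g_+\,,\qquad g_+=\frac{dz^2+g_z}{z^2}\,,\qquad g_z=g-z^2P_{\mu\nu}dx^\mu dx^\nu+\dots
\ee
The usual ambient coordinates are $\rho=-z^2/2$ and the dilation coordinate $S/z$. The ambient metric is Ricci flat when ${\rm Ric}(g_+)=-Dg_+$. This equation fixes the Taylor series of $g_z$ locally in terms of $g$ below order $z^D$. At that order a free coefficient $g_{(D)}$ appears, accompanied by a logarithm if $D$ is even. For odd $D$, setting $g_{(D)}=0$ fixes the whole series. A Weyl transformation of $g$ changes only the coordinates, with $z\to e^\sigma z$ at the boundary \cite{FG}.

For a bulk point $p$ we define the renormalised distance $L_i$ to the boundary point $x_i$ by
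\be
u_i(p)=e^{L_i(p)}=\lim_{p'\to x_i}z(p')\,e^{{\rm dist}(p,p')}\,.
\ee
The pairwise invariant is then $\tX_{ij}=\lim_{p\to x_j}z(p)u_i(p)$ \cite{PSW2}. Hyperbolic space is the hyperboloid $Y^2=-1$ in flat ambient space. There the insertions are null vectors $Z_i$, with $X_{ij}=-2Z_i\cdot Z_j$ and $u_i=-2Z_i\cdot Y$.

\subsection{A completion to all orders in curvature}\label{sec:contact}

Let $(\mathcal M,g)$ be closed. We choose a conformally compact space $(N,g_+)$ that has $\mathcal M$ as a boundary component, with $g_z$ smooth up to $z=0$. For odd $D$ we require the Taylor series of $g_z$ to be the one with $g_{(D)}=0$. For even $D$ we impose the Einstein series below order $z^D$. The interior need not be Einstein, so Borel's lemma always provides such a metric on $\mathcal M\times(0,1)$. The same $g_+$ is used for the whole conformal class.

We assume that $\Delta_i>D/2$ and $\alpha_k>0$. We also assume that the dimensions are generic: none of $2\Delta_i$, $2\alpha_k$, $\Sigma$ is an integer, and $\Delta_i(D-\Delta_i)$ is not an $L^2$ eigenvalue of $-\nabla^2_{g_+}$. Let $K_i$ be the bulk-to-boundary propagator. It solves $\nabla^2K_i=\Delta_i(\Delta_i-D)K_i$ and behaves as $z^{\Delta_i}(z^2+|x-x_i|^2)^{-\Delta_i}$ near $x_i$. Consider the contact diagram \cite{Witten,FMMR}
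\be\label{contact}
\cG_{123}=\frac{C_{123}}{\mathcal N}\int_NK_1K_2K_3\,,\qquad
\mathcal N=\frac{\pi^{D/2}}2\,\Gamma\Big(\frac{\Sigma-D}2\Big)\prod_i\frac{\Gamma(\alpha_i)}{\Gamma(\Delta_i)}\,,
\ee
together with the two-point function $\cG_{33}(x,x_3)=\lim_{z\to0}z^{-\Delta_3}K_3$. The diagram is Weyl covariant, treats the three operators symmetrically, and gives the standard three-point function on hyperbolic space. In appendix \ref{app:local} we prove two further properties.

\begin{quote}\itshape
(i) As $x_2\to x_1$ at fixed $x_3$,
\be\label{twoseries}
\cG_{123}\sim C_{123}\,\cC^+\big[\cG_{33}(\,\cdot\,,x_3)\big]+(\text{a Taylor series in }\xi)\,.
\ee
The operator $\cC^+$ is covariant and has the form \eqref{OPE}. Its term $\cD_n$ is a weight $n$ polynomial in derivatives of $g_z$ at $x_1$ and of the argument. The same holds in the other two channels.

(ii) If all three separations are proportional to $\ell\to0$, then $\cG_{123}\sim\sum_n\ell^{n-\Sigma}\cG_n+\dots$. Each $\cG_n$ is a weight $n$ polynomial in derivatives of $g_z$, with coefficients that depend only on the shape of the triangle. The remaining terms carry the powers $\ell^{n-2\alpha_k}$ and $\ell^n$.
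\end{quote}

For odd $D$, the operator $\cC^+$ is therefore one of those classified in section \ref{sec:class}, and the matching condition of \cite{DKU} holds to all orders. For even $D$ this is so below order $d^D$. From that order on $\cC^+$ also depends on the free coefficients in $g_z$, as does $\tX_{12}$ itself. In a holographic theory such terms come from composites of $\cO_3$ with the stress tensor. The second series in \eqref{twoseries} has the powers of $d$ appropriate to operators of dimension $\Delta_1+\Delta_2+n$.

\subsection{Linear order and the barycentre of three points}

Now let $g_+$ be the hyperbolic metric plus a solution $h$ of the linearised Einstein equations. This describes an arbitrary small deformation of the boundary metric, for any $D\ge3$. For positive weights $\tau_i$ we define
\be\label{Qdef}
Q(\tau)=\frac14\Big[\min_p\,\sum_i\tau_iu_i(p)\Big]^2\,.
\ee
The minimum is attained at a point $p_*$, which is a variant of the barycentre of \cite{BCG}. On hyperbolic space $p_*$ lies on the ray of $\sum_i\tau_iZ_i$, and $Q=\sum_{i<j}\tau_i\tau_jX_{ij}$. In appendix \ref{app:bary} we show that the bulk integral is determined by this one point:
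\be\label{bary}
\cG_{123}=\frac{2C_{123}}{\prod_k\Gamma(\alpha_k)}\int_0^\infty\prod_id\tau_i\,\tau_i^{\Delta_i-1}\;e^{-Q(\tau)}+O(h^2)\,.
\ee
For $h=0$ this is Symanzik's representation \cite{Symanzik}.

We change variables to $s_k=\tau_i\tau_j$ and write $Q=\sum_ks_k\tX_{ij}+E$. If $E$ were zero, \eqref{bary} would be exactly the pairwise ansatz. Hence
\be\label{JE}
J^{(1)}=-\E[E]\,,\qquad
\E[\,\cdot\,]\equiv\int_0^\infty\prod_k\frac{X_k^{\alpha_k}\,s_k^{\alpha_k-1}e^{-s_kX_k}\,ds_k}{\Gamma(\alpha_k)}\;(\,\cdot\,)\,.
\ee
The $s_k$ are thus independent gamma-distributed variables.

\section{The trilocal correction and OPE}\label{sec:J}

\subsection{The correction as a flux of curvature}

In flat ambient space the insertions span the triangle $Y(\mu)=\sum_i\mu_iZ_i$, with $\mu_i\ge0$ and $\sum_i\mu_i=1$. Its points have dilation coordinate one, and
\be\label{triangle}
x=\sum_i\mu_ix_i\,,\qquad\rho=-\frac12\sum_{i<j}\mu_i\mu_jX_{ij}\,.
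\ee
We put $d^2\mu=d\mu_2d\mu_3$ and define
\be
\cR(\mu)=\tR_{ABCD}\big(Y(\mu)\big)\,U^AV^BU^CV^D\,,\qquad U=Z_2-Z_1\,,\quad V=Z_3-Z_1\,.
\ee

The quantity $E$ compares three geodesics that meet at $p_*$ with the three sides of the ideal triangle. In appendix \ref{app:flux} we convert it into an integral over the interior:
\be\label{Eflux}
E=2\int d^2\mu\;\min_k(s_k\mu_k)\;\cR(\mu)\,.
\ee
Since the $s_k$ are independent,
\be
\E\big[\min_k(s_k\mu_k)\big]=\int_0^\infty d\kappa\prod_k{\rm Prob}\big(s_k>\kappa/\mu_k\big)=\tfrac12\,\Omega(\mu)\,.
\ee
Together with \eqref{JE}, this gives formula \eqref{main}.

The weight $\Omega$ is positive inside the triangle, vanishes on its sides and does not depend on $D$. A holonomy around the triangle was considered in \cite{DKU} as a possible origin of $J^{(1)}$, but it did not fit the dependence on $r$. The weight supplies that dependence, as we now check.

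\subsection{The local OPE test}\label{sec:test}

We keep up to three derivatives of the metric and, as in \cite{DKU}, drop $g_{(3)}$ in $D=3$. The non-zero components of the ambient curvature are then $\tR_{\mu\nu\kappa\lambda}=W_{\mu\nu\kappa\lambda}$ and $\tR(\partial_\rho,\partial_\mu,\partial_\nu,\partial_\lambda)=-C_{\mu\nu\lambda}$ \cite{FG}. From \eqref{triangle} we have $U=\xi+\rho_\xi\partial_\rho$ and $V=\eta+\rho_\eta\partial_\rho$, where $\rho_\xi=\xi\cdot(x-x_1)-\xi^2/2$ and similarly for $\rho_\eta$. Hence
\be\label{Raffine}
\cR=W_{\xi\eta\xi\eta}(x)-2\rho_\xi\,C_{\eta\xi\eta}-2\rho_\eta\,C_{\xi\eta\xi}\,,
\ee
which is an affine function of $\mu$ at this order.

The graph of $\min_k(s_k\mu_k)$ is a pyramid of height $H$ with its apex over $\mu=\lambda$, where
\be
H=\Big(\frac1{s_1}+\frac1{s_2}+\frac1{s_3}\Big)^{-1}\,,\qquad\lambda_k=\frac H{s_k}\,.
\ee
Its volume is $H/6$, and its centroid lies over $\mu_k=(1+\lambda_k)/4$. So $E$ equals $H/3$ times the value of $\cR$ at that point, and for a triangle of any shape
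\be\label{Jthree}
\begin{split}
J^{(1)}=-\frac13\,\E\Big[H\Big\{&W_{\xi\eta\xi\eta}+\tfrac14\big[(1+\lambda_2)\nabla_\xi+(1+\lambda_3)\nabla_\eta\big]W_{\xi\eta\xi\eta}\\
&+\tfrac12\big[(1-\lambda_2)\xi^2-(1+\lambda_3)\,\xi\cdot\eta\big]C_{\eta\xi\eta}\\
&+\tfrac12\big[(1-\lambda_3)\eta^2-(1+\lambda_2)\,\xi\cdot\eta\big]C_{\xi\eta\xi}\Big\}\Big]\,,
\end{split}
\ee
with all tensors evaluated at $x_1$.

To extract the $\cO_3$ series we expand in $1/s_3$ and use $\E[s_3^{-n}]=X_{12}^n\Gamma(\alpha_3-n)/\Gamma(\alpha_3)$, continued analytically in $\alpha_3$. By the Mellin argument of appendix \ref{app:local}, the remaining terms carry the powers $X_{12}^{\alpha_3+n}$. At leading order $\lambda_3\to0$, $\lambda_2\to s_1/(s_1+s_2)$ and $H\to H_0\equiv s_1s_2/(s_1+s_2)$. Euler's integral gives
\be\label{Mp}
M_p\equiv\E[H_0^p]=\frac{(\alpha_1)_p(\alpha_2)_p}{(\Delta_3+p)_p\,X_{13}^p}\;{}_2F_1(p,\alpha_2+p;\Delta_3+2p;1-v)\,.
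\ee
With $a=\alpha_1\alpha_2/(\Delta_3+1)$ and $\beta=(\alpha_2+1)/(\Delta_3+2)$ we get
\be
\E[H]=\frac a{r^2}\Big(1+2\beta\,\frac{dc}r\Big)+\dots\,,\qquad\E[H(1-\lambda_2)]=\frac{a\beta}{r^2}+\dots
\ee
Substituting into \eqref{Jthree},
\be
\begin{split}
J_{\cO_3}=-\frac{a\,d^2}3\Big\{&\Big(1+2\beta\,\frac{dc}r\Big)\Big[W_{tntn}+\frac r4\nabla_nW_{tntn}+\frac r2\big(C_{tnt}-cC_{ntn}\big)\Big]\\
&+\frac d4(2-\beta)\big(\nabla_tW_{tntn}-2cC_{tnt}\big)+\frac d2\,\beta\,C_{ntn}\Big\}+O(d^4)\,.
\end{split}
\ee
Here $(\Delta_3+2)(2-\beta)=2\alpha_1+\alpha_2+3$ and $(\Delta_3+2)(2-3\beta)=2\alpha_1-\alpha_2+1$. Multiplying out reproduces every coefficient of the correction in section 4.2 of \cite{DKU}, where it was derived by a different method.

For the term with two derivatives we can give the entire expansion. The $s_3$ integral of $H=H_0s_3/(H_0+s_3)$ is $\alpha_3H_0\,y^{\alpha_3}e^y\,\Gamma(-\alpha_3,y)$, with $y=H_0X_{12}$. Expanding in $y$,
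\be\label{full}
J^{(1)}\Big|_W=-\frac13W_{\xi\eta\xi\eta}\sum_{n\ge0}\left[\frac{X_{12}^n\,M_{n+1}}{(1-\alpha_3)_n}-\Gamma(1-\alpha_3)\,\frac{X_{12}^{\alpha_3+n}\,M_{\alpha_3+n+1}}{n!}\right].
\ee
The Cauchy--Schwarz inequality gives $s_1X_{23}+s_2X_{13}\ge H_0(\sqrt{X_{23}}+\sqrt{X_{13}})^2$. Both series therefore converge for $\sqrt{X_{12}}<\sqrt{X_{13}}+\sqrt{X_{23}}$, that is, for every non-degenerate triangle.

The first term of \eqref{full} identifies the universal function $f_0=-X_{13}M_1/3$. This agrees with the independent result \eqref{D4}. Indeed, at $X_{12}=0$ we have $2X_{13}X_{23}\,q^{-3}=-\partial_\theta^2[\theta(1-\theta)/q]$, and two integrations by parts turn \eqref{D4} into the Euler integral for $-M_1/3$.

\subsection{Free field check}

Take $\cO_1=\cO_2=\phi$ and $\cO_3=\phi^2$ for a conformally coupled free scalar, so that $\alpha_3=0$. By Wick's theorem the three-point function is a product of two propagators. A propagator has no term linear in the undifferentiated Weyl tensor, so the term $d^2W_{tntn}$ must be absent. Yet its coefficient in \eqref{ansatz} does not vanish at $\alpha_3=0$.

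Formula \eqref{main}, which makes sense for all positive $\alpha_k$, passes this test. We have $0\le\Omega\le2\mu_3\,\E[s_3]=2\mu_3\alpha_3/X_{12}$, so $J^{(1)}\to0$ as $\alpha_3\to0$. In \eqref{full} the two series collide and cancel term by term. The second series begins with a spin-two operator of dimension $\Delta_1+\Delta_2+2$, whose two-point function with $\cO_3$ is proportional to $W_{\mu n\nu n}$. In the free theory this operator is the stress tensor. Its dimension is $\Delta_3+2$, so the spectrum is not generic and the $\cO_3$ series alone does not give the term of order $d^2$.

\subsection{Other completions}\label{sec:other}

One might hope that imposing the OPE in all three channels fixes the parameters of section \ref{sec:Bach}. It does not. In analogy with the contact solutions of flat space crossing \cite{HPPS}, we can add to \eqref{contact} any finite combination of the vertices
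\be\label{vertices}
V_{\mathbf n}=\int_N\tR^{ABCD}\prod_k\big(\tn_{(i)}\cdot\tn_{(j)}\big)^{n_k}\;\tn_A\widetilde K_1\,\tn_C\widetilde K_2\,\tn_B\tn_D\widetilde K_3\,.
\ee
Here $\widetilde K_i=S^{-\Delta_i}K_i$, the derivative $\tn_{(i)}$ acts on the $i$-th factor, and the integrand is evaluated at $S=1$. These terms are Weyl covariant, vanish on hyperbolic space and leave $C_{123}$ unchanged. They preserve properties (i) and (ii). In appendix \ref{app:vertices} we find that at linear order
\be\label{dJ}
\delta J^{(1)}\propto\E\Big[\prod_k(s_kX_k)^{n_k}\;H\lambda_1\lambda_2\lambda_3\,\cR(\lambda)\Big]\,,
\ee
with a non-zero constant of proportionality.

For $\mathbf n=0$, equation \eqref{Raffine} shows that the $\cO_3$ series of \eqref{dJ} starts with a non-zero multiple of $d^4r^{-2}(W_{tntn}+rC_{tnt})$. This is the structure found in \eqref{c00}. We prove more in the same appendix.

\begin{quote}\itshape
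Any finite set of Taylor coefficients of the functions $f_n$, $n\ge1$, in \eqref{fdef} can be given arbitrary values by adding finitely many vertices \eqref{vertices}. This can be done independently in the three channels.
\end{quote}

For odd $D\ge5$, the light-cone function $f_0$ is therefore exactly the universal part of the two-derivative term, even when all channels are imposed. For even $D$ the vertices can be used to restore the relations of section \ref{sec:Bach}. In particular, for $D=4$ there are completions whose two-derivative term agrees with \eqref{D4} in all three channels to any prescribed finite order.

\section{Discussion}\label{discussion}

On a general background the descendants operator is fixed by its action on constants in the normal gauge, and this action is arbitrary. At linear order in curvature all the freedom sits in the Bach tensor. The terms of \cite{DKU} are kinematic because they lie below fourth order, and they belong to a light-cone series that is kinematic to all orders. In $D=4$ the whole Weyl and Cotton dependence of the $\cO_3$ series, through three derivatives, is kinematic. The series of \cite{DKU} extends to three separated points as the curvature flux \eqref{main}.

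These results have limits. The classification concerns formal series and generic spectra, and the free field example shows that degeneracies can change even the leading term. We established the properties of \eqref{contact} for generic $\Delta_i>D/2$ with $\alpha_k>0$, and for fillings without logarithms. In even $D$ it matches a strictly local operator only below order $d^D$. We have not found a single function that has the series \eqref{D4} to all orders in all three channels. Finally, the completions of section \ref{sec:other} show what Weyl covariance and locality leave undetermined. We do not claim that each of them is realised by a CFT.

There are two natural next steps. In a given theory the parameters $c_{mn}$ should be computable from the flat space correlator $\langle T\cO_1\cO_2\cO_3\rangle$, for instance by extending the method of \cite{CPS}. In $D=4$, formula \eqref{D4} would then become a constraint on that correlator. It would also be useful to extend the construction of section \ref{sec:class} to primaries with spin.

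\appendix

\section{The two-derivative sector}\label{app:two}

We work to first order in a constant Weyl tensor and set $r=1$. In Riemann normal coordinates $y$ centred at $x_3$ we take $g=dy^2-\frac13W_{\mu y\nu y}dy^\mu dy^\nu$. This metric is Ricci flat, so the $\tX_{ij}$ are squared geodesic distances. We send $x_3$ to infinity by $w=y/y^2$ and $g'=|y|^{-4}g$. With $e=w_2-w_1$ and $W_e\equiv W_{w_1ew_1e}$,
\be
g'=dw^2-\frac{W_{\mu w\nu w}}{3|w|^4}\,dw^\mu dw^\nu\,,\qquad\tX'_{12}=e^2-\frac{W_e}{3w_2^2}\,,
\ee
and \eqref{Jseries} becomes $1+J_{\cO_3}=(\tX'_{12})^{\alpha_3}\,\cC_{g'}[1]$.

The perturbation in $g'$ is transverse and traceless, and
\be\label{lap}
\Box\,\frac{W_{\mu w\nu w}}{|w|^{2j}}=2j(2j-D-2)\,\frac{W_{\mu w\nu w}}{|w|^{2j+2}}\,.
\ee
It follows that $P'_{\mu\nu}=-\frac23|w|^{-6}W_{\mu w\nu w}$ and $B'_{\mu\nu}=4(D-4)|w|^{-8}W_{\mu w\nu w}$. The parameter $c_{mn}$ therefore contributes a non-zero multiple of
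\be
(D-4)(D-6)\cdots(D-4-2n)\;W_e\,|e|^{2n+2}\,(e\cdot\partial)^m|w|^{-8-2n}\Big|_{w=w_1}\,.
\ee
We have $e^2=X_{12}/X_{23}$, $W_e=W_{\xi\eta\xi\eta}/X_{23}^2$ and $2e\cdot w_1=1/v-1-e^2$. So this term starts in $f_{n+1}$, at order $(1-v)^m$, unless the prefactor vanishes. The map from the $c_{mn}$ to the Taylor coefficients of the $f_n$ is thus triangular. The prefactor vanishes precisely when $D$ is even and $n\ge D/2-2$. This proves the counting stated in section \ref{sec:Bach}.

Now take $D=4$, where we may set $I=1$, and write $w_\theta=w_1+\theta e$. The metric $e^{-2\omega}g'$ is normal at $w_1$ if $\partial_\theta^2\,\omega(w_\theta)=-P'_{ee}(w_\theta)$ along every ray. This is solved by
\be
\omega(w_\lambda)=\frac23W_e\int_0^\lambda d\theta\,\frac{\lambda-\theta}{|w_\theta|^6}\,.
\ee
The squared distance in the normal metric is
\be
\hat d^{\,2}=e^2\Big(1-2\int_0^1\omega(w_\theta)\,d\theta\Big)-\frac{W_e}3\int_0^1\frac{d\theta}{|w_\theta|^4}\,.
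\ee
Equation \eqref{define} with $\sigma=-\omega$ gives
\be
\cC_{g'}[1]=\Delta_3\,|e|^{-2\alpha_3}\,C_{\rm flat}[\omega]+\big(1-\Delta_2\,\omega(w_2)\big)\,\hat d^{\,-2\alpha_3}\,,
\ee
where $C_{\rm flat}$ is the flat space descendants operator.

By \eqref{lap}, the function $|w|^{-6}W_{w_1ww_1w}$ is harmonic in $D=4$. So is $\omega$, which is a superposition of its dilations about $w_1$. On harmonic functions the operator $C_{\rm flat}$ \cite{Petkou,DKU} reduces to
\be
C_{\rm flat}[\omega]=\frac1{B(\alpha_1,\alpha_2)}\int_0^1d\lambda\,\lambda^{\alpha_1-1}(1-\lambda)^{\alpha_2-1}\,\omega(w_\lambda)\,.
\ee
We now use $\Delta_2=\alpha_1+\alpha_3$, $|w_\theta|^2=q/X_{23}$ and $\int_0^1(q+\zeta)^{-2}d\theta=1/X_{23}$. Collecting terms,
\be
f=\frac{X_{23}}3\int_0^1d\theta\left[\frac{2k(\theta)}{q^3}-\frac{\alpha_3}{X_{12}}\Big(\frac{2\zeta}{q^3}-\frac1{q^2}+\frac1{(q+\zeta)^2}\Big)\right].
\ee
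Combining the fractions and restoring $X_{13}$ by homogeneity gives \eqref{D4}.

\section{Short-distance expansion of the contact diagram}\label{app:local}

We use one result from analysis: the structure of the resolvent on a smooth asymptotically hyperbolic space \cite{MM}, restricted to the boundary as in \cite{JS}. Away from $x_i$, the propagator $K_i$ is $z^{\Delta_i}$ times a function smooth up to the boundary. Near $x_i$, in coordinates $p=(z,x)$,
\be\label{Kstructure}
K_i=z^{\Delta_i}\Big[\varrho_i^{-2\Delta_i}A_i(\varrho_i,\hat p_i,x_i)+A_i'(p,x_i)\Big]\,,\qquad\varrho_i=|p-x_i|\,,\quad\hat p_i=\frac{p-x_i}{\varrho_i}\,,
\ee
where $A_i$ and $A_i'$ are smooth in all their arguments. The integral \eqref{contact} then converges, because $\Sigma>D$ and $\alpha_i>0$.

\paragraph{Locality of $A_i$.}
Use Riemann normal coordinates about $x_i$, and expand the first term of \eqref{Kstructure} into pieces homogeneous of degree $n-\Delta_i$. Each piece solves the field equation on hyperbolic space, with a source built from lower pieces and from the Taylor coefficients of $g_z$. Two solutions differ by a normalisable mode of global AdS, with $\log\varrho_i$ as Euclidean time. Such modes have degree $\pm(\Delta_i+j)$ with $j=0,1,2,\dots$. For $n\ge1$ and $2\Delta_i\notin\mathbb Z$ none has degree $n-\Delta_i$. By induction, the $n$-th Taylor coefficient of $A_i$ in $\varrho_i$ is a weight $n$ polynomial in derivatives of $g_z$.

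\paragraph{Scaling.}
The next step is a case of the singular asymptotics lemma \cite{BS}, and we give the argument. Let two or three insertions be at $x_i=\ell\,\xi_i$. The part of the integral outside a fixed neighbourhood of the origin is smooth in $\ell$. Inside, substitute \eqref{Kstructure} for the colliding points. A term with at most one factor $A_i$ is smooth in $\ell$, as one sees by shifting $p\to p+x_i$.

For any other term put $\gamma=\Sigma-2\sum\Delta_i$, where the sum runs over the factors $A_i$ that it contains. Split the integral with a smooth cutoff in $|p|/\ell$, so that all the colliding points lie well inside the inner region. In that region we rescale $p\to\ell p$ and obtain $\ell^\gamma$ times a smooth function of $\ell$. In the outer region we put $R=|p|$ and integrate over angles. This gives
\be
\mathcal I(\ell)=\int_0^\infty\frac{dR}R\,R^\gamma\,\Phi(R,\ell/R)\,,
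\ee
with $\Phi$ smooth and compactly supported on $[0,\infty)^2$. Its Mellin transform is
\be
\int_0^\infty\frac{d\ell}\ell\,\ell^{-\nu}\,\mathcal I(\ell)=\int_0^\infty\frac{dR}R\int_0^\infty\frac{dy}y\;R^{\gamma-\nu}y^{-\nu}\,\Phi(R,y)\,.
\ee
Integration by parts continues it meromorphically, with rapid decay on vertical lines. As $\gamma\notin\mathbb Z$, its poles at $\nu=\gamma+n$ and $\nu=n$ are simple. They give the powers $\ell^{\gamma+n}$ and $\ell^n$. The residue at $\gamma+n$ involves only $\partial_R^n\Phi(0,y)$.

In both regions, therefore, the coefficient of $\ell^{\gamma+n}$ depends only on the Taylor coefficients of the factors at the origin, with total weight $n$. For three colliding points the possible values of $\gamma$ are $-\Sigma$ and $-2\alpha_k$. This proves (ii).

\paragraph{The OPE.}
For two colliding points $\gamma=-2\alpha_3$, and the third propagator is $K_3=z^{\Delta_3}\sum_jz^j\varphi_j(x)$ near $x_1$. Its field equation expresses $j(2\Delta_3+j-D)\varphi_j$ through the lower coefficients. Hence $\varphi_j$ is a differential operator of weight $j$ acting on $\varphi_0=\cG_{33}(\,\cdot\,,x_3)$. This gives \eqref{twoseries}, with the leading coefficient fixed by the hyperbolic case.

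The same calculation applies with $K_3$ replaced by a formal solution $\varphi$ with arbitrary boundary value $\varphi_0=\cO$, cut off away from $x_1$. The integral $\int K_1K_2\varphi$ is Weyl covariant. A Weyl transformation multiplies $d$ by a smooth function of $(d,t)$, so it does not mix the two series. Thus $\cC^+$ obeys \eqref{cov}, which proves (i).

Derivatives in an orthonormal frame of $g_+$ preserve the form \eqref{Kstructure}, and the curvature has smooth components in such a frame. The proof therefore covers the vertices \eqref{vertices} as well. Since $\tR$ vanishes at $z=0$ in this frame, they do not change the leading coefficient.

\section{Details of the linearised calculation}

Throughout this appendix we drop terms of order $h^2$. In Fefferman--Graham gauge, $h$ and its first two covariant derivatives are bounded.

\subsection{Reduction to the barycentre}\label{app:bary}

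Since $|\nabla L_i|=1$, the Bochner formula gives
\be
\nabla L_i\cdot\nabla(\nabla^2L_i)+|\nabla\nabla L_i|^2-D=0\,.
\ee
On hyperbolic space $\nabla\nabla L_i=g_+-dL_i^2$. Writing $\nabla^2L_i=D+\epsilon$, we get $\nabla L_i\cdot\nabla\epsilon+2\epsilon=0$. So $\epsilon\propto e^{-2L_i}$ along each ray to $x_i$. As $\epsilon$ stays bounded when $L_i\to-\infty$, it vanishes. It follows that
\be
\nabla^2u_i=(D+1)u_i\,,\qquad K_i=u_i^{-\Delta_i}\,.
\ee
The second relation is the bulk counterpart of the absence of linear corrections to the two-point function \cite{PSW2}. With $F=\sum_i\tau_iu_i$, Schwinger parameters give
\be\label{Schwinger}
\int_NK_1K_2K_3=\int\prod_i\frac{d\tau_i\,\tau_i^{\Delta_i-1}}{\Gamma(\Delta_i)}\;\mathcal Z(1)\,,\qquad\mathcal Z(\kappa)=\int_Ne^{-\kappa F}\,.
\ee

We have $\nabla\nabla F=Fg_++\mathsf T$, where $\mathsf T$ is traceless and of order $h$. As in \cite{Lee}, consider $\chi=F^2-|\nabla F|^2$. The Bochner formula gives $\nabla^2\chi=-2|\mathsf T|^2$, which is of second order. Thus $\chi$ is a constant plus a harmonic function of order $h$. At zeroth order $F$ is spherically symmetric about $p_*$. By the mean value property we may then replace $\chi$ by $\chi(p_*)=4Q$ in an integral against $e^{-\kappa F}$.

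The identity $\int_N\nabla^2e^{-\kappa F}=0$ now becomes
\be
\mathcal Z''+\frac{D+1}\kappa\,\mathcal Z'-4Q\,\mathcal Z=0\,.
\ee
Laplace's method at large $\kappa$ fixes the normalisation of the decaying solution. The Hessian determinant at $p_*$ is $(2\sqrt Q)^{D+1}$, because $\mathsf T$ is traceless. Hence $\mathcal Z(1)$ is the same function of $Q$ as on hyperbolic space.

Finally, $Q$ is homogeneous of degree two in $\tau$. After the integral over the overall scale of $\tau$ in \eqref{Schwinger}, this function can be traded for a constant multiple of $e^{-Q}$. The constant is fixed at $h=0$, and we arrive at \eqref{bary}.

\subsection{From geodesics to curvature}\label{app:flux}

The point $p_*$ and the geodesics are extremal, so we may hold them fixed when we vary the metric. On hyperbolic space $u_i(p_*)=Q^{-1/2}\sum_j\tau_jX_{ij}$. Varying \eqref{Qdef} and the $\tX_{ij}$, we find
\be\label{Elengths}
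E=\sum_ks_kX_k\,\big(\delta L_i+\delta L_j-\delta L_{ij}\big)\,.
\ee
Each $\delta L$ is $\frac12\int h(\dot x,\dot x)$, taken from $p_*$ to $x_i$ for $\delta L_i$ and from $x_i$ to $x_j$ for $\delta L_{ij}$. The endpoint terms cancel.

All six geodesics lie in one totally geodesic hyperbolic plane. The variation of its Gaussian curvature is
\be
\mathcal K=\tfrac12\big(\nabla^a\nabla^bh_{ab}-\nabla^2h^a{}_a+h^a{}_a\big)\,,
\ee
where all operations are intrinsic to the plane. The second fundamental form enters the Gauss equation quadratically, so $\mathcal K$ is also the variation of the bulk sectional curvature.

We integrate $\mathcal K$ against a piecewise linear function, in the spirit of Maxwell's stress function for a plane framework \cite{Maxwell}. Write the points of the plane as $Y=\sum_ky_kZ_k$, and set
\be
\psi=\sqrt{X_1X_2X_3}\;\min_k(s_ky_k)
\ee
inside the ideal triangle $y_k\ge0$, with $\psi=0$ outside. Its creases are the six geodesics above. Linear functions of $Y$ obey $\nabla_a\nabla_b\psi=\psi\,g_{ab}$. After two integrations by parts only the creases therefore contribute:
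\be\label{creases}
\int\psi\,\mathcal K\,dA=-\sum_{\rm creases}[\partial_\perp\psi]\;\delta L\,.
\ee
Here $[\partial_\perp\psi]$ is the jump of the normal derivative, counted as positive at a convex crease. The cusps give no boundary terms, because $h$, $\nabla h$, $\psi$ and $\nabla\psi$ are bounded while the width of a cusp tends to zero.

We have $y_k=Z^k\cdot Y$, where the dual basis satisfies
\be
Z^k\cdot Z^k=\frac{X_k^2}{X_1X_2X_3}\,,\qquad Z^i\cdot Z^j=-\frac{X_iX_j}{X_1X_2X_3}\quad(i\ne j)\,.
\ee
The jump is thus $s_kX_k$ on the side $x_ix_j$, and $-(s_iX_i+s_jX_j)$ on the geodesic from $p_*$ to $x_k$. Comparing \eqref{creases} with \eqref{Elengths} gives $E=\int\psi\,\mathcal K\,dA$.

It remains to project radially onto the triangle \eqref{triangle}, where $Y(\mu)^2=-z^2$. We have $y_k=\mu_k/z$ and $dA=\frac12\sqrt{X_1X_2X_3}\,z^{-3}d^2\mu$. The curvature of the cone \eqref{cone} gives
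\be
\cR=z^2\,\mathcal K\,\Big(\frac{dA}{d^2\mu}\Big)^2=\frac{X_1X_2X_3}{4z^4}\,\mathcal K\,.
\ee
Substituting these relations yields \eqref{Eflux}.

\subsection{The curvature vertices}\label{app:vertices}

The vertices \eqref{vertices} are already of first order, so we may use $\widetilde K_i\propto\int d\tau_i\,\tau_i^{\Delta_i-1}e^{2\tau_iZ_i\cdot Y}$. Each $\tn_{(i)}$ becomes $2\tau_iZ_i$, and the bulk integral is proportional to
\be
\prod_k(s_kX_k)^{n_k}\;\tau_1\tau_2\tau_3^2\int_Ne^{-F}\,\tR(Z_1,Z_3,Z_2,Z_3)\,.
\ee
By Ricci flatness and the Bianchi identity, the last factor is harmonic in ambient space. It is also homogeneous of degree $-2$, so it is an eigenfunction of the hyperbolic Laplacian. Its mean over a sphere about $p_*$ equals its value at $p_*$ times the spherical mean of $u^{-2}$, normalised at the centre, which is positive.

As before, the scale integral lets us replace the resulting positive function of $Q$ by $e^{-Q}$, and evaluate the curvature at $\sum_i\tau_iZ_i=TY(\lambda)$. Here $T=\sum_i\tau_i$, $\lambda_i=\tau_i/T$ and $H=T^2\lambda_1\lambda_2\lambda_3$. The curvature annihilates $Y$, so at this point $\tR(Z_1,Z_3,Z_2,Z_3)=-T^{-2}\lambda_1\lambda_2\cR(\lambda)$. This proves \eqref{dJ}.

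In the two-derivative sector $\cR$ is constant. Let $\vartheta_k=X_k\,\partial/\partial X_k$. Acting on $\E$, it inserts a factor $\alpha_k-s_kX_k$. The vertices therefore change the coefficient of $W_{\xi\eta\xi\eta}$ by an arbitrary polynomial in the $\vartheta_k$ acting on $f_*=\E[H^4/(s_1s_2s_3)]$. Expanding in $1/s_3$, we find that the $\cO_3$ series of $f_*$ is $\sum_{n\ge1}X_{12}^nX_{13}^{-n-1}g_n(v)$, where $g_n$ is a non-zero multiple of
\be
v^{\alpha_1}\,{}_2F_1(\Delta_3+n+1,\alpha_1+n+2;\Delta_3+2n+4;1-v)\,.
\ee
The connection formula shows that the expansion of $g_n$ at $v=0$ contains every power $v^{\alpha_1+j}$, $j\ge0$. Hence no non-zero polynomial in $v\partial_v$ annihilates $g_n$.

Fix an order $n_0$ and some $n\le n_0$. Applying
\be
\prod_{j=1}^{n_0}(\vartheta_1-j)(\vartheta_2-j)\prod_{\substack{j=1\\ j\ne n}}^{n_0}(\vartheta_3-j)
\ee
to $f_*$ removes the first $n_0$ terms in all three channels, except the $n$-th term of the $\cO_3$ series. On that term $\vartheta_1=v\partial_v$ and $\vartheta_2=-n-1-v\partial_v$. The surviving function $\bar g$ is thus again not annihilated by any non-zero polynomial in $v\partial_v$.

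We can still apply an arbitrary polynomial $\pi(v\partial_v)$. Suppose that the Taylor polynomials of the functions $\pi\bar g$ at $v=1$, of some fixed degree, did not span all polynomials of that degree. Then there would be a non-zero polynomial $\pi_0$ with $(\pi\pi_0\bar g)(1)=0$ for all $\pi$. By analyticity $\pi_0\bar g=0$, which is a contradiction. Repeating the argument for each $n$ and each channel proves the statement of section \ref{sec:other}.

\end{document}
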